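\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{Resta's Formula and the Localization Length of Interacting Insulators in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotics of the polarization amplitude $z=\langle\Omega,e^{2\pi iX/L}\Omega\rangle$ for interacting lattice fermions and quantum spins on a torus of side $L$ and dimension $d\leq3$. The Hamiltonian has finite range, conserves the charge and has a unique gapped ground state $\Omega$. It is otherwise arbitrary. We prove that $z\neq0$ and that $\log|z|=-2\pi^{2}L^{d-2}g+o(1)$, where $g$ is the many-body quantum metric. This is the Resta--Sorella formula. If the gap stays open under flux insertion, the phase of $z$ is the many-body Berry phase up to $o(1)$ for $d\leq2$, and up to an explicit cubic term for $d=3$. Resta's formula for changes of polarization follows in all three dimensions. For $d=3$ the amplitude is exponentially small. It is controlled through a Peierls-type estimate that we derive from the spectral gap alone.
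\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The dipole moment $X=\sum_{x}x_{1}q_{x}$ of a system of charges $q_x$ is not defined on a torus of side $L$, but the unitary $U=e^{2\pi iX/L}$ is. Resta \cite{Resta} proposed to read the polarization of a correlated insulator from the phase of the ground state expectation
\[
z\doteq\langle\Omega,U\Omega\rangle\ .
\]
Resta and Sorella \cite{RS} then used the modulus of $z$ to make Kohn's idea of localization in the insulating state \cite{Kohn} quantitative. In the $d$-dimensional form due to Souza, Wilkens and Martin \cite{SWM}, the two predictions are
\begin{equation}
\arg z\simeq2\pi\mathcal{P}\qquad\text{and}\qquad\log|z|\simeq-2\pi^{2}L^{d-2}g\ .\label{predictions}
\end{equation}
Here $2\pi\mathcal{P}$ is the many-body Berry phase \cite{KSV,OM} and $g$ is the quantum metric per site. Both formulas are standard tools in numerical work on interacting electrons.

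For band insulators, $z$ is a determinant and can be expanded directly. For interacting systems, Resta's derivation uses first-order perturbation theory in $2\pi/L$. Watanabe and Oshikawa \cite[Section IV]{WO} pointed out that this expansion is uncontrolled for $d\geq2$. They proved the first formula on boxes with $L_{2}\cdots L_{d}/L_{1}\rightarrow0$, where $|z|\rightarrow1$. This condition excludes the square and the cube. The rigorous results of Tasaki \cite{Tasaki} also concern a regime where $|z|\to1$, namely one dimension, and the recent higher-dimensional work of Tada \cite{Tada} replaces $U$ by a different operator. Ono, Trifunovic and Watanabe \cite[Appendix A]{OTW} note that Resta's formula has no general proof for interacting systems in more than one dimension, and that they know of no counterexample.

We settle this question for $d\leq3$, in the following generality:
\begin{itemize}
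\item The interaction has finite range and arbitrary strength. No translation invariance is assumed.
\item The ground state is unique and gapped. It need not be connected to a product state or to a band insulator.
\item For the modulus of $z$, the gap is needed at zero flux only. For the phase, we assume it at all fluxes, as is customary in the definition of $\mathcal{P}$.
\end{itemize}
Under these hypotheses we prove that
\begin{equation}
z=\exp\Big(2\pi i\mathcal{P}-2\pi^{2}L^{d-2}g-\frac{4\pi^{3}i}{3}L^{d-3}\kappa+O\big(L^{d-4}(\log L)^{C}\big)\Big)\ ,\label{main formula}
\end{equation}
where $\kappa$ is a third cumulant per site. Thus both formulas of (\ref{predictions}) hold up to $o(1)$ for $d=2$. For $d=3$ the second one holds up to $o(1)$, while the first one has a correction that does not vanish in general. This correction is negligible in the polarization per unit area. Degenerate ground states and unscreened Coulomb forces are not treated.

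The main difficulty is the case $d=3$, where $|z|\simeq e^{-2\pi^{2}gL}$. Even the statement $z\neq0$ requires \emph{relative} estimates at an exponentially small scale. Central limit theorems \cite{BE} have additive errors of polynomial size, and concentration inequalities \cite{Anshu,KAAV} give only upper bounds. Quasi-adiabatic continuation \cite{HW,BMNS} has additive errors that are larger than $z$. We proceed as follows:
\begin{itemize}
\item The vector $U\Omega$ is the ground state of a Hamiltonian whose local terms differ from the original ones by $O(1/L)$. So $z$ is the overlap of two gapped ground states. By quasi-adiabatic continuation, the two states are related, up to a small additive error, by a circuit of local gates close to the identity.
\item We insert these gates into the overlap one at a time. Each insertion produces a scalar factor and three error terms, which we call defects. A defect is a local operator that either has a small norm or almost annihilates one of the two ground states. The filters used for this purpose go back to Hastings \cite{H04,H06}.
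\item Within a distance of order $\ell$ from a defect, we insert no further gates. This changes the product of the scalar factors by at most $\exp(\ell^{d}L^{-2}(\log L)^{C})$ per defect, and it keeps the defects apart.
\item It remains to show that the smallness of the defects multiplies. This does not follow from exponential clustering. We prove that $k$ well-separated operators, each of size $e^{-m}$ on a gapped ground state, have a product of size $e^{-cm\sqrt{k}}$ on that state. The proof combines a Combes--Thomas conjugation \cite{CT} with the classical passage from a spectral gap to exponential integrability \cite{GM}. The new element is the weight, which is the logarithm of a time average.
\end{itemize}
Our main results are Theorems \ref{thm overlap}, \ref{thm modulus} and \ref{thm phase} and Corollary \ref{cor path}. The Peierls-type estimate is Theorem \ref{thm Peierls}.

Section \ref{sec setting} introduces the models and the quantities in (\ref{main formula}). Section \ref{sec results} states the results and deduces them from the estimates of Section \ref{sec proofs}. The appendix, Section \ref{sec dimers}, gives an example with $\kappa\neq0$.

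\begin{notation}\mbox{}\newline
\emph{(i)} All statements hold for $L\geq L_{0}$. The number $L_{0}$, the constants $C,c>0$ and the constants implicit in $O(\cdot)$ depend only on the parameters $R,J,\gamma,Q$ introduced below and on the integers $M,p$, when these occur.\newline
\emph{(ii)} A quantity is $O(L^{-\infty})$ if it is $O(L^{-k})$ for every $k$. For vectors and operators, such bounds refer to the norm.\newline
\emph{(iii)} Scalar products are antilinear in the first argument. A prime denotes a derivative.
\end{notation}

\section{Algebraic Formulation of Gapped Lattice Systems}\label{sec setting}

\subsection{Local Algebras}

Fix $d\in\{1,2,3\}$. Let $\Lambda\doteq(\mathbb{Z}/L\mathbb{Z})^{d}$ and $N\doteq L^{d}$. Distances in $\Lambda$ refer to the maximum norm, and $\Lambda_{r}(x)$ is the closed ball of radius $r$ around $x$.

Let $\mathcal{H}$ be a finite-dimensional Hilbert space. To each $Z\subseteq\Lambda$ we attach a unital $\ast$-algebra $\U_{Z}$ of operators on $\mathcal{H}$. We require that $\U_{Z}$ increases with $Z$ and that the algebras of disjoint sets commute. We write $\U_{r}(x)\doteq\U_{\Lambda_{r}(x)}$.

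This covers quantum spins and the even observables of lattice fermions. It also covers charge-conserving observables restricted to a sector of fixed total charge. In that case, the gap below is only required within the sector.

\subsection{Analytic Families of Hamiltonians}

Fix $R\geq1$ and $J,\gamma>0$. For $x\in\Lambda$, let $\alpha\mapsto h_{x}(\alpha)\in\U_{R}(x)$ be analytic on the disc $|\alpha|\leq1$, with $\|h_{x}(\alpha)\|\leq J$, and self-adjoint for real $\alpha$. Define
\[
H(\alpha)\doteq\sum_{x\in\Lambda}h_{x}(\alpha)\ ,\qquad\theta\doteq\frac{2\pi}{L}\ .
\]
We always assume that \emph{the lowest eigenvalue of $H(0)$ is simple and is separated from the rest of the spectrum by at least $2\gamma$.} Let $\Omega$ be a normalized ground state of $H(0)$ and set $\omega(A)\doteq\langle\Omega,A\Omega\rangle$.

\begin{definition}[Regular parameters]\mbox{}\newline
A real number $\alpha\in[-\theta,\theta]$ is regular if the lowest eigenvalue of $H(\alpha)$ is simple, with a gap of at least $\gamma$.
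\end{definition}

On an interval of regular points containing $0$, there is a unique smooth family $\Omega_{\alpha}$ of normalized ground states with $\Omega_{0}=\Omega$ and $\langle\Omega_{\alpha},\Omega_{\alpha}'\rangle=0$.

Since $\|H(\alpha)-H(0)\|\leq CN|\alpha|$, analytic perturbation theory \cite[Chapter II]{Kato} gives $c_{0}\in(0,1]$ with the following properties. Every real $\alpha$ with $|\alpha|\leq c_{0}/N$ is regular. The map $\alpha\mapsto\Omega_{\alpha}$ extends analytically to the disc $|\alpha|\leq c_{0}/N$, where $\|\Omega_{\alpha}-\Omega\|\leq1/2$. On this disc we write
\begin{equation}
F(\alpha)\doteq\log\langle\Omega,\Omega_{\alpha}\rangle=\sum_{k\geq2}F_{k}\alpha^{k}\ ,\qquad|F(\alpha)|\leq1\ .\label{def F}
\end{equation}
Differentiating $\langle\Omega_{\alpha},\Omega_{\alpha}'\rangle=0$ twice shows that
\begin{equation}
F_{2}=-\frac{Ng}{2}\ ,\quad\Imag F_{3}=-\frac{N\kappa}{6}\ ,\qquad\text{where}\quad g\doteq\frac{\|\Omega_{0}'\|^{2}}{N}\ ,\quad\kappa\doteq\frac{\Imag\langle\Omega_{0}',\Omega_{0}''\rangle}{N}\ .\label{def g}
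\end{equation}
Let $\mathcal{J}\doteq H'(0)$. In terms of the eigenvalues $E_{n}$ and eigenvectors $\psi_{n}$ of $H(0)$,
\begin{equation}
g=\frac{1}{N}\sum_{n\neq0}\frac{|\langle\psi_{n},\mathcal{J}\Omega\rangle|^{2}}{(E_{n}-E_{0})^{2}}\leq\frac{\omega([\mathcal{J},[H(0),\mathcal{J}]])}{2N(2\gamma)^{3}}\leq C\ .\label{sum rule}
\end{equation}

\subsection{Charge, Flux and Polarization}\label{sec twist}

Let $q_{x}\in\U_{\{x\}}$ be self-adjoint with integer spectrum and $\|q_{x}\|\leq Q$. Let $H=\sum_{x}h_{x}$, where the $h_{x}\in\U_{R}(x)$ are self-adjoint, uniformly bounded, and commute with $\sum_{y\in\Lambda_{R}(x)}q_{y}$. The \emph{twisted family} is
\[
h_{x}(\alpha)\doteq e^{i\alpha X_{x}}h_{x}e^{-i\alpha X_{x}}\ ,\qquad X_{x}\doteq\sum_{y\in\Lambda_{R}(x)}(y_{1}-x_{1})q_{y}\ ,
\]
with $y_{1}-x_{1}$ taken in $[-R,R]$. It is an analytic family in the above sense, for a suitable $J$. It describes a flux $L\alpha$ through the torus, and $\mathcal{J}$ is the total current, up to a sign. The twist operator and the polarization amplitude are
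\[
U\doteq\exp\Big(i\theta\sum_{x\in\Lambda}x_{1}q_{x}\Big)\ ,\qquad z\doteq\omega(U)\ .
\]
Charge conservation and the integrality of the $q_{x}$ give $UH(\alpha)U^{\ast}=H(\alpha+\theta)$. In particular, $\pm\theta$ are regular, with ground states $U^{\pm1}\Omega$.

If all points of $[0,\theta]$ are regular, the Berry phase polarization $\mathcal{P}\in\mathbb{R}/\mathbb{Z}$ is defined by
\begin{equation}
U\Omega=e^{2\pi i\mathcal{P}}\Omega_{\theta}\ .\label{def P}
\end{equation}
This is \cite[Eq. (10)]{WO} in the parallel gauge. Along an adiabatic path, the change of $\mathcal{P}$ is the transported charge, averaged over cross sections and over the flux \cite{OM,WO}.

\section{Polarization and Localization of Interacting Insulators}\label{sec results}

\subsection{Overlaps of Gapped Ground States}

The series (\ref{def F}) is known to converge only for $|\alpha|\lesssim L^{-d}$. Our first result says that it remains an asymptotic expansion at $\alpha\sim L^{-1}$. No conservation law is needed here.

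\begin{theorem}[Overlaps of gapped ground states]\label{thm overlap}\mbox{}\newline
Fix an integer $M\geq3$. Then $|F_{k}|\leq N(\log L)^{C}$ for $2\le k\leq M$. If all points of $[0,\theta]$ are regular, then $\langle\Omega,\Omega_{\alpha}\rangle$ does not vanish on $[0,\theta]$, and its continuous logarithm satisfies
\[
\log\langle\Omega,\Omega_{\alpha}\rangle=\sum_{k=2}^{M}F_{k}\alpha^{k}+O\big(L^{d-M-1}(\log L)^{C}\big)\ ,\qquad\alpha\in[0,\theta]\ .
\]
\end{theorem}

The restriction $d\leq3$ can be understood heuristically from the scheme described in the introduction. The cost of a defect is bounded if $\ell\ll L^{2/d}$. The size of a single defect is almost $e^{-\ell}$, and there are at most $(L/\ell)^{d}$ defects. So the Peierls-type estimate gives a small factor per defect if $\ell\gg(L/\ell)^{d/2}$, that is, if $\ell\gg L^{d/(d+2)}$. The two conditions are compatible exactly for $d\leq3$. For $d=3$ they read $L^{3/5}\ll\ell\ll L^{2/3}$.

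\begin{proof}[Proof of Theorem \ref{thm overlap}]
By Proposition \ref{prop main} (i) and Equation (\ref{quasi adiabatic}),
\[
\langle\Omega,\Omega_{\alpha}\rangle=e^{\Phi(\alpha)}\big(1+O(L^{-M-1})\big)\ ,\qquad\alpha\in[0,\theta]\ ,
\]
where $\Phi$ is continuous and $\Phi(0)=0$. Hence the overlap does not vanish and its continuous logarithm is $\Phi(\alpha)+O(L^{-M-1})$. Now use Proposition \ref{prop main} (ii).
\end{proof}

\subsection{Modulus of the Polarization Amplitude}

In the rest of this section, $H(\alpha)$ is the twisted family of Section \ref{sec twist}. The next theorem requires a gap for $H$ only.

\begin{theorem}[Resta--Sorella formula]\label{thm modulus}\mbox{}\newline
The amplitude $z$ is non-zero and
\[
\log|z|=-2\pi^{2}L^{d-2}g+O\big(L^{d-4}(\log L)^{C}\big)\ .
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop main} with $M=3$, $\alpha=\pm\theta$ and $\Psi=U^{\pm1}\Omega$. By Lemma \ref{lemma flux}, $|\langle W(\pm\theta)\Omega,\Psi\rangle|=1+O(L^{-\infty})$. Since $|\omega(U^{-1})|=|z|$, we get $z\neq0$ and, for both signs,
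\begin{equation}
\log|z|=F_{2}\theta^{2}\pm\Real F_{3}\,\theta^{3}+O\big(L^{d-4}(\log L)^{C}\big)\ .\label{both signs}
\end{equation}
Average the two equations and use (\ref{def g}).
\end{proof}

For $N_{e}$ particles, Resta and Sorella define the squared localization length as
\[
-\frac{L^{2}}{4\pi^{2}N_{e}}\log|z|^{2}\ .
\]
At fixed positive density, Theorem \ref{thm modulus} shows that it equals $gN/N_{e}+O(L^{-2}(\log L)^{C})$. By (\ref{sum rule}), it is bounded uniformly in $L$. Moreover, the sum in (\ref{sum rule}) is $\pi^{-1}\int_{0}^{\infty}\Real\sigma_{11}(\nu)\,\nu^{-1}\rd\nu$, where $\sigma_{11}$ is the Kubo conductivity. This proves the relation between localization length and optical conductivity predicted in \cite{SWM}.

\subsection{Phase of the Polarization Amplitude}

\begin{theorem}[Resta's formula and its cubic correction]\label{thm phase}\mbox{}\newline
If all points of $[0,\theta]$ are regular, then (\ref{main formula}) holds, with $|\kappa|\leq(\log L)^{C}$.
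\end{theorem}

\begin{proof}
By (\ref{def P}), $z=e^{2\pi i\mathcal{P}}\langle\Omega,\Omega_{\theta}\rangle$. Use Theorem \ref{thm overlap} with $M=3$ and Equation (\ref{def g}). Subtracting the two equations (\ref{both signs}) shows that $\Real F_{3}\,\theta^{3}$ is within the error term.
\end{proof}

For $d\leq2$, it follows that $\arg z-2\pi\mathcal{P}\rightarrow0$ modulo $2\pi$. For $d=3$ this is false in general, by the example of Section \ref{sec dimers}. The measurable quantity, however, is the change of the polarization per unit area, and Resta's formula computes it correctly.

\begin{corollary}[Changes of polarization]\label{cor path}\mbox{}\newline
Let the terms $h_{x}$ depend continuously on $u\in[0,1]$. Assume the hypotheses of Theorem \ref{thm phase} for all $u$, with the same $R,J,\gamma,Q$. Let $\Delta\arg z$ and $\Delta\mathcal{P}$ be the increments of continuous determinations of $\arg z$ and $\mathcal{P}$ along the path. Then
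\[
\Big|\frac{\Delta\arg z}{2\pi L^{d-1}}-\frac{\Delta\mathcal{P}}{L^{d-1}}\Big|\leq\frac{(\log L)^{C}}{L^{2}}\ .
\]
\end{corollary}

\begin{proof}
The overlap $\langle\Omega,\Omega_{\alpha}\rangle$ is continuous and non-zero for $(u,\alpha)\in[0,1]\times[0,\theta]$, and it equals $1$ at $\alpha=0$. So the logarithm of Theorem \ref{thm overlap} is jointly continuous. At $\alpha=\theta$, its imaginary part is a continuous determination of $\arg z-2\pi\mathcal{P}$. Since $F_{2}$ is real, this imaginary part is $O(L^{d-3}(\log L)^{C})$.
\end{proof}

\section{Technical Proofs}\label{sec proofs}

\subsection{Lieb--Robinson Bounds and Spectral Filters}\label{sec filters}

\subsubsection{Local Dynamics}

Let $H=\sum_{y}h_{y}$ with $h_{y}=h_{y}^{\ast}\in\U_{R}(y)$ and $\|h_{y}\|\leq J$. Set $\tau_{t}(A)\doteq e^{itH}Ae^{-itH}$. The Lieb--Robinson bound \cite{LR,NS,NSY} states that, for some $v\geq1$ depending only on $R$ and $J$,
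\[
\|[\tau_{t}(A),B]\|\leq C|Z|\,\|A\|\,\|B\|\,e^{v|t|-\operatorname{dist}(Z,Z')}\ ,\qquad A\in\U_{Z},\ B\in\U_{Z'}\ .
\]
Its proof uses only the two properties of the local algebras that we have assumed.

Let $H^{x,s}$ be the sum of those $h_{y}$ for which $\Lambda_{R}(y)\subseteq\Lambda_{s}(x)$, and let $\tau^{x,s}$ be its dynamics. We apply the bound to $H^{x,s}$ and use Duhamel's formula. For $A\in\U_{r}(x)$ and $s\geq r\geq1$, this gives
\begin{equation}
\|[H-H^{x,s},\tau_{t}^{x,s}(A)]\|+\|\tau_{t}(A)-\tau_{t}^{x,s}(A)\|\leq Cs^{6}\|A\|\,e^{v|t|-(s-r)}\ .\label{LR}
\end{equation}

\subsubsection{Filters}

Fix a real function $\chi$ in the Gevrey class of order $21/20$, equal to $1$ on $(-\infty,-\gamma]$ and to $0$ on $[-\gamma/2,\infty)$. Define $w$ by $\int w(t)e^{itE}\rd t=\chi(E)/E^{2}$. The $k$-th derivative of the right-hand side has $L^{1}$-norm at most $C^{k+1}(k!)^{21/20}$. Therefore $|w(t)|\leq C\exp(-|t|^{9/10})$. Let
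\[
\bb(A)\doteq\int w(t)\,\tau_{t}([H,[H,A]])\,\rd t\ ,\qquad\dd(A)\doteq-2\int\Real w(t)\,\tau_{t}([H,A])\,\rd t\ .
\]
We write $\bb_{\alpha},\dd_{\alpha}$ when $H=H(\alpha)$. In an eigenbasis of $H$, these maps multiply the matrix element $A_{nn'}$ by $\chi(E)$ and by $-(\chi(E)+\chi(-E))/E$, respectively, where $E=E_{n}-E_{n'}$. Hence, if $\alpha$ is regular and $\Psi$ is a normalized ground state of $H(\alpha)$,
\begin{equation}
\bb_{\alpha}(A)\Psi=0\ ,\qquad\big(A-\langle\Psi,A\Psi\rangle-\bb_{\alpha}(A)\big)^{\ast}\Psi=0\ .\label{annihilation}
\end{equation}
In the same way, first-order perturbation theory reads $\Omega_{\alpha}'=\dd_{\alpha}(H'(\alpha))\Omega_{\alpha}$.

Let $A\in\U_{r}(x)$, $r\geq8R$ and $s\geq3r$. Define $\bb_{\alpha}^{x,s}(A),\dd_{\alpha}^{x,s}(A)\in\U_{s}(x)$ by replacing $\tau_{t}$ with $\tau_{t}^{x,s}$ and integrating over $|t|\leq s$ only. The double commutator $[H,[H,A]]$ lies in $\U_{r+4R}(x)$ and has norm at most $Cr^{6}\|A\|$. We use (\ref{LR}) for $|t|\leq s/(4v)$ and the decay of $w$ for larger times. For real $\alpha$, regular or not, we get
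\begin{equation}
\|\bb_{\alpha}^{x,s}(A)\|\leq Cr^{6}\|A\|\ ,\qquad\|\bb_{\alpha}^{x,s}(A)-\bb_{\alpha}(A)\|\leq C\|A\|e^{-cs^{9/10}}\ .\label{truncation}
\end{equation}

The truncated maps are analytic in $\alpha$. If $|\alpha|\leq s^{-4}$ and $|t|\leq s$, then $\|e^{itH^{x,s}(\alpha)}\|\leq C$, because $\|H^{x,s}(\alpha)-H^{x,s}(0)\|\leq Cs^{3}|\alpha|$. So the first bound of (\ref{truncation}) also holds on this complex disc, and the Schwarz lemma yields
\begin{equation}
\|\bb_{\alpha}^{x,s}(A)-\bb_{0}^{x,s}(A)\|\leq Cs^{10}|\alpha|\,\|A\|\ ,\qquad|\alpha|\leq s^{-4}\ .\label{schwarz}
\end{equation}
The same estimates hold for $\dd$.

\subsection{A Peierls-Type Estimate from the Spectral Gap}

\begin{theorem}[Products of almost annihilating operators]\label{thm Peierls}\mbox{}\newline
Let $H$ be as in Section \ref{sec filters}, with a unique normalized ground state $\Psi$ and a gap of at least $\gamma$. Let $\sqrt{L}\leq m\leq\ell/2\leq L$. Take $k\geq1$ sites $y_{1},\ldots,y_{k}$ at mutual distances greater than $5\ell$, and operators $A_{j}\in\U_{\ell}(y_{j})$ with
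\[
\|A_{j}\|\leq1\qquad\text{and}\qquad\|A_{j}\Psi\|^{2}\leq e^{-m}\ .
\]
Then $\|A_{1}\cdots A_{k}\Psi\|\leq\exp(-cm\sqrt{k})$.
\end{theorem}

\begin{proof}
Subtract a constant from $H$ so that $H\Psi=0$.\medskip

\noindent\underline{Step 1:} Let $B_{j}\doteq A_{j}^{\ast}A_{j}$ and
\[
u_{j}\doteq\one+e^{m}\int ve^{-2v|t|}\,\tau_{t}^{y_{j},2\ell}(B_{j})\,\rd t\ \in\ \U_{2\ell}(y_{j})\ .
\]
The $u_{j}$ commute with each other and $u_{j}\geq\one$. We claim that
\begin{equation}
\langle\Psi,u_{j}\Psi\rangle\leq3\ ,\qquad\pm i[H,u_{j}]\leq(2v+1)u_{j}\ ,\qquad B_{j}\leq e^{-m/3}u_{j}\ .\label{three properties}
\end{equation}

The weight $ve^{-2v|t|}$ has integral one. Moreover, $\langle\Psi,\tau_{t}(B_{j})\Psi\rangle\leq e^{-m}$ for all $t$. By (\ref{LR}), the expectation of $u_j$ is thus at most $2+CL^{6}e^{m-\ell}\leq3$.

For the second bound, (\ref{LR}) gives $\|[H-H^{y_{j},2\ell},u_{j}]\|\leq CL^{6}e^{m-\ell}\leq1$. The commutator $i[H^{y_{j},2\ell},\cdot\,]$ acts as a time derivative under the integral, and we move this derivative onto the weight. The derivative of the weight is bounded in modulus by $2v$ times the weight, and $B_{j}\geq0$. Hence $\pm i[H^{y_{j},2\ell},u_{j}]\leq2vu_{j}$, and the second bound follows.

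For the third bound, note that $\|\tau_{t}^{y_{j},2\ell}(B_{j})-B_{j}\|\leq CL^{3}|t|$. With $\delta\doteq e^{-m/2}$,
\[
B_{j}\leq\frac{1}{\delta}\int_{0}^{\delta}\tau_{t}^{y_{j},2\ell}(B_{j})\,\rd t+CL^{3}\delta\leq CL^{3}e^{-m/2}u_{j}\leq e^{-m/3}u_{j}\ .
\]

\noindent\underline{Step 2:} Let $u=u_{j}$ and $0<\mu\leq1/4$. We show that
\begin{equation}
\Big\|\frac{1}{2}\big(u^{\mu}Hu^{-\mu}+u^{-\mu}Hu^{\mu}\big)-H\Big\|\leq C\mu^{2}\ .\label{second order}
\end{equation}
By (\ref{three properties}), $K\doteq u^{-1/2}\,i[H,u]\,u^{-1/2}$ has norm at most $2v+1$. Work in an eigenbasis of $u$, and let $\xi$ be the difference of the $a$-th and $b$-th eigenvalues of $\log u$. Then $K_{ab}=-2i\sinh(\xi/2)H_{ab}$. The operator in (\ref{second order}) has the matrix elements
\[
(\cosh(\mu\xi)-1)H_{ab}=\frac{i}{2}\,\varphi(\xi)K_{ab}\ ,\qquad\varphi(\xi)\doteq\frac{\cosh(\mu\xi)-1}{\sinh(\xi/2)}\ ,\quad\varphi(0)\doteq0\ .
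\]
Since $\mu\leq1/4$, we have $|\varphi(\xi)|+|\varphi'(\xi)|\leq C\mu^{2}e^{-|\xi|/8}$. Therefore $\varphi(\xi)=\int\hat{\varphi}(t)e^{it\xi}\rd t$ with
\[
\|\hat{\varphi}\|_{1}\leq C(\|\varphi\|_{2}+\|\varphi'\|_{2})\leq C\mu^{2}\ .
\]
The operator in (\ref{second order}) equals $\frac{i}{2}\int\hat{\varphi}(t)\,u^{it}Ku^{-it}\,\rd t$, which proves the bound.\medskip

\noindent\underline{Step 3:} Let $\Theta\doteq\sum_{j}\log u_{j}\geq0$ and $\phi\doteq e^{\mu\Theta}\Psi$. Each local term of $H$ commutes with all but at most one of the $u_{j}$. So
\[
e^{\mu\Theta}He^{-\mu\Theta}=H+\sum_{j=1}^{k}\big(u_{j}^{\mu}Hu_{j}^{-\mu}-H\big)\ .
\]
The left-hand side annihilates $\phi$. Take the real part of the expectation in $\phi$. By (\ref{second order}) and the gap,
\[
\gamma\big(\|\phi\|^{2}-|\langle\Psi,\phi\rangle|^{2}\big)\leq\langle\phi,H\phi\rangle\leq Ck\mu^{2}\|\phi\|^{2}\ .
\]
Choose $\mu\doteq c_{1}/\sqrt{k}$ with a small constant $c_{1}\leq1/4$. Then $|\langle\Psi,\phi\rangle|\geq\|\phi\|/\sqrt{2}$.

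On the other hand, $\log u_{j}\leq u_{j}-\one$, so that $\langle\Psi,\Theta\Psi\rangle\leq2k$. Let $\Pi$ be the spectral projection of $\Theta$ on $(16k,\infty)$. By Markov's inequality, $\|\Pi\Psi\|^{2}\leq1/8$. Hence
\[
|\langle\Psi,\phi\rangle|\leq\|(\one-\Pi)\phi\|+\|\Pi\Psi\|\,\|\phi\|\leq e^{16\mu k}+\|\phi\|/\sqrt{8}\ .
\]
The two bounds together give $\|\phi\|\leq\sqrt{8}\,e^{16\mu k}$.\medskip

\noindent\underline{Step 4:} We have $0\leq B_{j}\leq\one$, and the function $t\mapsto t^{2\mu}$ is operator monotone. So (\ref{three properties}) implies
\[
B_{j}\leq B_{j}^{2\mu}\leq e^{-2\mu m/3}u_{j}^{2\mu}\ .
\]
For different $j$, these inequalities take place in commuting algebras, and they can be multiplied. Therefore
\[
\|A_{1}\cdots A_{k}\Psi\|\leq e^{-\mu mk/3}\|\phi\|\leq\sqrt{8}\,\exp\big(-c_{1}\sqrt{k}\,(m/3-16)\big)\ .
\]
Since $m\geq\sqrt{L}$ is large, the theorem follows.
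\end{proof}

\subsection{The Quasi-Adiabatic Flow as a Circuit}

From now on, we use the scales
\begin{equation}
\rho\doteq\lceil(\log L)^{2}\rceil\ ,\qquad\sigma\doteq\rho^{-41}\ ,\qquad\ell\doteq L^{0.65}\ ,\qquad m\doteq L^{0.58}\ .\label{scales}
\end{equation}
Note that $\exp(-c\rho^{9/10})=O(L^{-\infty})$ and that $\theta\leq\sigma$.

Let $D_{x}(\alpha)\doteq\dd_{\alpha}^{x,\rho}(h_{x}'(\alpha))\in\U_{\rho}(x)$. This operator is analytic and bounded by $C$ for $|\alpha|\leq\rho^{-4}$. It is anti-self-adjoint for real $\alpha$. Define the quasi-adiabatic flow \cite{HW,BMNS} by
\[
W'(\alpha)=\sum_{x\in\Lambda}D_{x}(\alpha)\,W(\alpha)\ ,\qquad W(0)=\one\ .
\]
By (\ref{truncation}) for $\dd$, the generator equals $\dd_{\alpha}(H'(\alpha))+O(L^{-\infty})$. Thus, if all points between $0$ and $\alpha$ are regular,
\begin{equation}
W(\alpha)\Omega=\Omega_{\alpha}+O(L^{-\infty})\ .\label{quasi adiabatic}
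\end{equation}

\begin{lemma}[Locality of flows]\label{lemma locality}\mbox{}\newline
Fix $p\in\mathbb{N}$. Let $W_{1},W_{2}$ be the unitary flows generated by two continuous families of anti-self-adjoint operators $D_{y}^{(1)}(\alpha),D_{y}^{(2)}(\alpha)\in\U_{\rho}(y)$, $\alpha\in[-\theta,\theta]$. Assume that the two families coincide and are bounded by $C$ for $y\in\Lambda_{2p\rho}(x)$. Then, for $A\in\U_{\rho}(x)$,
\[
\|W_{1}(\alpha)^{-1}AW_{1}(\alpha)-W_{2}(\alpha)^{-1}AW_{2}(\alpha)\|\leq C\|A\|(\rho^{3}\theta)^{p}\ .
\]
\end{lemma}

\begin{proof}
For each flow, iterate $p$ times the identity
\[
W_{n}(\alpha)^{-1}AW_{n}(\alpha)=A+\int_{0}^{\alpha}W_{n}(\beta)^{-1}\Big[A,\sum_{y}D_{y}^{(n)}(\beta)\Big]W_{n}(\beta)\,\rd\beta\ .
\]
A nested commutator of order $k\leq p$ involves only sites $y\in\Lambda_{2k\rho}(x)$, and its norm is at most $C\rho^{3k}\|A\|$. The terms of order less than $p$ are the same for both flows. Each remainder is bounded as claimed, by unitarity.
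\end{proof}

We now approximate $W$ by a circuit, in the spirit of \cite{HHKL}. In the following, $p$ is a fixed integer and $\rho_{1}\doteq(2p+1)\rho$. Given invertible operators $G_{1},\ldots,G_{N}$ and $T\subseteq\{1,\ldots,N\}$, let $Y_{T}$ be the \emph{inverse} of the product of the $G_{j}$, $j\in T$, written in increasing order. Thus $Y_{\emptyset}=\one$ and
\begin{equation}
Y_{T}=G_{j}\,Y_{T\cup\{j\}}\ ,\qquad T\subseteq\{1,\ldots,j-1\}\ .\label{add gate}
\end{equation}

\begin{lemma}[Circuit of gates close to the identity]\label{lemma circuit}\mbox{}\newline
There are an enumeration $x_{1},\ldots,x_{N}$ of $\Lambda$, a number $\lambda\leq C\rho^{4}$ and invertible gates $G_{j}(\alpha)\in\U_{\rho_{1}}(x_{j})$, analytic for $|\alpha|\leq\rho^{-4}$ and unitary for real $\alpha$, such that:\newline
\emph{(i)} $\|G_{j}(\alpha)^{\pm1}-\one\|\leq C|\alpha|$.\newline
\emph{(ii)} $\|G_{1}(\alpha)\cdots G_{N}(\alpha)-W(\alpha)\|\leq L^{3-p}$ for $\alpha\in[-\theta,\theta]$.\newline
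\emph{(iii)} For $A\in\U_{r}(x)$, the operator $Y_{T}AY_{T}^{-1}$ lies in $\U_{r+\lambda}(x)$. It is unchanged if we remove from $T$ all $j$ with $x_{j}\notin\Lambda_{r+\lambda}(x)$. If $(r+\lambda)^{3}|\alpha|\leq1$, then
\[
\|Y_{T}AY_{T}^{-1}-A\|\leq C(r+\lambda)^{3}|\alpha|\,\|A\|\ .
\]
\end{lemma}

\begin{proof}
Colour the sites so that distinct sites of the same colour are at distance greater than $2\rho_{1}$. A greedy colouring uses at most $C\rho^{3}$ colours. Enumerate the sites colour by colour.

Let $W^{(j)}$ be the flow generated by $D_{x_{1}}+\cdots+D_{x_{j}}$, with $W^{(0)}=\one$, and let $\tilde{G}_{j}\doteq(W^{(j-1)})^{-1}W^{(j)}$. Then $W=\tilde{G}_{1}\cdots\tilde{G}_{N}$ and
\[
\tilde{G}_{j}'=(W^{(j-1)})^{-1}D_{x_{j}}W^{(j-1)}\,\tilde{G}_{j}\ ,\qquad\tilde{G}_{j}(0)=\one\ .
\]
Define $G_{j}$ by the same equation, with $W^{(j-1)}$ replaced by the flow of those $D_{x_{i}}$ for which $i<j$ and $x_{i}\in\Lambda_{2p\rho}(x_{j})$. The generator of that flow lies in $\U_{\rho_{1}}(x_{j})$ and has norm at most $C\rho^{3}$. So the flow and its inverse are bounded by $C$ for $|\alpha|\leq\rho^{-4}$. This gives (i).

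For $\alpha\in[-\theta,\theta]$, Lemma \ref{lemma locality} yields $\|G_{j}-\tilde{G}_{j}\|\leq C\theta(\rho^{3}\theta)^{p}\leq L^{-p}$. This implies (ii).

Gates of one colour have disjoint supports. Conjugation by any set of them increases the radius of a support by at most $2\rho_{1}$, and only the gates that meet the support contribute. Let $\lambda$ be $2\rho_{1}$ times the number of colours. Then the first two assertions of (iii) hold. The last one follows from (i), since at most $C(r+\lambda)^{3}$ gates contribute.
\end{proof}

\subsection{Insertion of a Single Gate}

\begin{lemma}[One gate equals a scalar plus defects]\label{lemma gate}\mbox{}\newline
For $j\in\{1,\ldots,N\}$ and $T\subseteq\{1,\ldots,j-1\}$, there is a function $f_{j,T}$, analytic for $|\alpha|\leq\sigma$, with the following properties:\newline
\emph{(i)} $f_{j,T}(0)=1$ and $|f_{j,T}-1|\leq1/2$. For $\alpha\in[-\theta,\theta]$, $\big||f_{j,T}(\alpha)|-1\big|\leq C\rho^{40}\theta^{2}$.\newline
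\emph{(ii)} $f_{j,T}$ depends on $T$ only through those $i\in T$ for which $x_{i}\in\Lambda_{\ell}(x_{j})$.\newline
\emph{(iii)} Let $\alpha$ be regular and let $\Psi$ be a normalized ground state of $H(\alpha)$. Then
\begin{equation}
Y_{T}=\big(f_{j,T}(\alpha)+\mathbf{a}^{\ast}+\mathbf{r}\big)\,Y_{T\cup\{j\}}+Y_{T\cup\{j\}}\,\mathbf{b}\label{gate identity}
\end{equation}
for some $\mathbf{a},\mathbf{b}\in\U_{\ell}(x_{j})$ and $\mathbf{r}\in\U_{2\ell}(x_{j})$ with
\[
\|\mathbf{a}\|,\|\mathbf{b}\|\leq1\ ,\qquad\|\mathbf{a}\Omega\|^{2},\|\mathbf{b}\Psi\|^{2}\leq e^{-m}\ ,\qquad\|\mathbf{r}\|\leq L^{-p}\ .
\]
\end{lemma}

\begin{proof}
Write $x\doteq x_{j}$ and $Y\doteq Y_{T\cup\{j\}}$. Set $r_{0}\doteq\rho_{1}$ and $A_{0}\doteq G_{j}-\one$. For $0\leq k<p$, define $r_{k+1}\doteq3r_{k}+\lambda$ and
\begin{equation}
A_{k+1}\doteq\bb_{0}^{x,3r_{k}}(A_{k})-Y\,\bb_{\alpha}^{x,3r_{k}}(A_{k})\,Y^{-1}\ .\label{iteration}
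\end{equation}
Then $A_{k}\in\U_{r_{k}}(x)$ with $r_{k}\leq C\rho^{4}$, and $A_{k}$ is analytic for $|\alpha|\leq\sigma$. By (\ref{truncation}), (\ref{schwarz}) and Lemma \ref{lemma circuit} (iii), we have $\|A_{k+1}\|\leq C\rho^{40}|\alpha|\,\|A_{k}\|$. Hence
\begin{equation}
\|A_{k}\|\leq C|\alpha|\,(C\rho^{40}|\alpha|)^{k}\ ,\qquad0\leq k\leq p\ .\label{decay Ak}
\end{equation}
Define
\[
f_{j,T}\doteq1+\sum_{k=0}^{p-1}\omega(A_{k})\ .
\]
The first part of (i) follows from (\ref{decay Ak}). For real $\alpha$, we have $f_{j,T}=\omega(G_{j})+O(\rho^{40}\alpha^{2})$. Since $G_{j}$ is then unitary,
\[
1\geq|\omega(G_{j})|\geq\Real\omega(G_{j})=1-\tfrac{1}{2}\|(G_{j}-\one)\Omega\|^{2}\geq1-C\alpha^{2}\ .
\]
This completes (i). Assertion (ii) follows from Lemma \ref{lemma circuit} (iii), because $r_{p}\leq\ell$.

To prove (iii), we truncate the filters at the large radius $\ell$:
\[
\mathbf{a}^{\ast}\doteq\sum_{k=0}^{p-1}\big(A_{k}-\omega(A_{k})-\bb_{0}^{x,\ell}(A_{k})\big)\ ,\qquad\mathbf{b}\doteq\sum_{k=0}^{p-1}\bb_{\alpha}^{x,\ell}(A_{k})\ .
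\]
Both operators have norm at most $C\rho^{24}\theta\leq1$. By (\ref{annihilation}) and (\ref{truncation}), $\|\mathbf{a}\Omega\|$ and $\|\mathbf{b}\Psi\|$ are at most $C\exp(-c\ell^{9/10})$. This is smaller than $e^{-m}$, since $\ell^{9/10}=L^{0.585}$.

Finally, let $\mathbf{r}\doteq G_{j}-f_{j,T}-\mathbf{a}^{\ast}-Y\mathbf{b}Y^{-1}$. It lies in $\U_{\ell+\lambda}(x)\subseteq\U_{2\ell}(x)$, and (\ref{gate identity}) follows from (\ref{add gate}). Inserting the definitions, we find
\[
\mathbf{r}=\sum_{k=0}^{p-1}\Big(\bb_{0}^{x,\ell}(A_{k})-Y\,\bb_{\alpha}^{x,\ell}(A_{k})\,Y^{-1}\Big)-\sum_{k=1}^{p-1}A_{k}\ .
\]
By (\ref{truncation}), replacing $\ell$ with $3r_{k}$ in the $k$-th term changes it by $O(L^{-\infty})$. So (\ref{iteration}) gives $\mathbf{r}=A_{p}+O(L^{-\infty})$. By (\ref{decay Ak}), $\|\mathbf{r}\|\leq L^{-p}$.
\end{proof}

\subsection{Expansion in Defects}

The next proposition is the core of the paper. The error term in its first assertion is multiplied by the exponentially small factor $e^{\Phi(\alpha)}$. No gap is assumed between $0$ and $\alpha$.

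\begin{proposition}[Overlaps with relative precision]\label{prop main}\mbox{}\newline
Fix an integer $M\geq3$. There is a function $\Phi$, analytic for $|\alpha|\leq\sigma$ and with $\Phi(0)=0$, such that:\newline
\emph{(i)} For every regular $\alpha$ and every normalized ground state $\Psi$ of $H(\alpha)$,
\[
\langle\Omega,\Psi\rangle=e^{\Phi(\alpha)}\big(\langle W(\alpha)\Omega,\Psi\rangle+O(L^{-M-1})\big)\ .
\]
\emph{(ii)} $|F_{k}|\leq N(\log L)^{C}$ for $2\le k\leq M$, and
\[
\Phi(\alpha)=\sum_{k=2}^{M}F_{k}\alpha^{k}+O\big(L^{d-M-1}(\log L)^{C}\big)\ ,\qquad\alpha\in[-\theta,\theta]\ .
\]
\end{proposition}

\begin{proof}
Set $s\doteq4M+7$ and $p\doteq sM+M+4$. Let $f_{j}\doteq f_{j,\{1,\ldots,j-1\}}$ and
\[
\Phi\doteq\sum_{j=1}^{N}\log f_{j}\ ,
\]
with the principal logarithm. By Lemma \ref{lemma gate} (i), $|\Phi|\leq N$ for $|\alpha|\leq\sigma$.\medskip

\noindent\underline{Step 1:} Fix a regular $\alpha$. We expand $\langle\Omega,\Psi\rangle=\langle\Omega,Y_{\emptyset}\Psi\rangle$ in $N$ stages. Before stage $j$, it is written as a finite sum of terms
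\begin{equation}
\zeta\,\langle\Omega,\mathcal{L}\,Y_{T}\,\mathcal{R}\,\Psi\rangle\ ,\label{term}
\end{equation}
where $\zeta\in\mathbb{C}$, $\mathcal{L}$ and $\mathcal{R}$ are operators, and $T\subseteq\{1,\ldots,j-1\}$. Each term also carries a set $S\subseteq T$ of defects. Initially there is one term, with $\zeta=1$, $\mathcal{L}=\mathcal{R}=\one$ and $S=T=\emptyset$. At stage $j$, each term is treated as follows:
\begin{itemize}
\item If $x_{j}$ is within distance $5\ell$ of $x_{i}$ for some $i\in S$, the term is left unchanged.
\item Otherwise we insert (\ref{gate identity}) and obtain four terms, in all of which $j$ is added to $T$. In the first, $\zeta$ is multiplied by $f_{j,T}(\alpha)$. In the other three, $j$ is added to $S$, and we replace $\mathcal{L}$ by $\mathcal{L}\mathbf{a}^{\ast}$, or $\mathcal{L}$ by $\mathcal{L}\mathbf{r}$, or $\mathcal{R}$ by $\mathbf{b}\mathcal{R}$.
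\end{itemize}
This procedure is exact. After stage $N$, exactly one term has no defect. By Lemma \ref{lemma circuit} (ii), it equals
\[
e^{\Phi(\alpha)}\langle G_{1}\cdots G_{N}\Omega,\Psi\rangle=e^{\Phi(\alpha)}\big(\langle W(\alpha)\Omega,\Psi\rangle+O(L^{3-p})\big)\ .
\]
A final term is determined by $S$ and by the types of its defects. So at most $(3N)^{k}$ final terms have $k$ defects. The sites of these defects are at mutual distances greater than $5\ell$. In particular,
\begin{equation}
k\leq C(L/\ell)^{3}=CL^{1.05}\ .\label{max defects}
\end{equation}

\noindent\underline{Step 2:} Take a final term with $k\geq1$ defects. We first bound its coefficient $\zeta$.

Suppose that $x_{j}$ is at distance greater than $6\ell$ from all defect sites. Then $j$ is not a defect, and no site of $\Lambda_{\ell}(x_{j})$ is skipped. By Lemma \ref{lemma gate} (ii), stage $j$ contributes exactly the factor $f_{j}(\alpha)$.

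There are at most $Ck\ell^{3}$ other indices $j$. Each contributes either $1$ or some $f_{j,T}(\alpha)$. By Lemma \ref{lemma gate} (i), the modulus of this contribution is at most $(1+C\rho^{40}\theta^{2})|f_{j}(\alpha)|$. Since $\ell^{3}\theta^{2}=4\pi^{2}L^{-0.05}$, we obtain
\[
|\zeta|\leq|e^{\Phi(\alpha)}|\exp\big(Ck\ell^{3}\rho^{40}\theta^{2}\big)\leq2^{k}\,|e^{\Phi(\alpha)}|\ .
\]

\noindent\underline{Step 3:} Let $k_{\mathbf{a}},k_{\mathbf{b}},k_{\mathbf{r}}$ be the numbers of defects of each type. The defect operators have disjoint supports, so they commute. The operator $Y_{T}$ is unitary. We apply Theorem \ref{thm Peierls} to $H(0)$ and the operators $\mathbf{a}$, and to $H(\alpha)$ and the operators $\mathbf{b}$. This gives
\[
|\langle\Omega,\mathcal{L}Y_{T}\mathcal{R}\Psi\rangle|\leq\|\mathcal{L}^{\ast}\Omega\|\,\|\mathcal{R}\Psi\|\leq L^{-pk_{\mathbf{r}}}\,e^{-cm\sqrt{k_{\mathbf{a}}}}\,e^{-cm\sqrt{k_{\mathbf{b}}}}\ .
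\]
By (\ref{scales}) and (\ref{max defects}), $m\sqrt{k'}\geq cL^{0.055}k'$ for $0\leq k'\leq k$. So the right-hand side is at most $L^{-pk}$. The terms with defects therefore sum in modulus to at most
\[
|e^{\Phi(\alpha)}|\sum_{k\geq1}(6NL^{-p})^{k}\leq12L^{3-p}\,|e^{\Phi(\alpha)}|\ .
\]
We have proven that
\begin{equation}
\langle\Omega,\Psi\rangle=e^{\Phi(\alpha)}\big(\langle W(\alpha)\Omega,\Psi\rangle+O(L^{3-p})\big)\ ,\label{precise}
\end{equation}
which contains (i).\medskip

\noindent\underline{Step 4:} It remains to identify the Taylor coefficients $\Phi_{k}$ of $\Phi$. By Cauchy's estimate, $|\Phi_{k}|\leq N\sigma^{-k}$. Hence
\begin{equation}
\Phi(\alpha)=\sum_{k=1}^{M}\Phi_{k}\alpha^{k}+O\big(N(\theta/\sigma)^{M+1}\big)\ ,\qquad\alpha\in[-\theta,\theta]\ .\label{taylor}
\end{equation}
All points of $[0,c_{0}/N]$ are regular. On this interval, (\ref{quasi adiabatic}) and (\ref{precise}) give $e^{F-\Phi}=1+O(L^{3-p})$. By continuity, $F-\Phi=O(L^{3-p})$ there.

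Moreover, $F-\Phi$ is analytic and bounded by $2N$ on the disc $|\alpha|\leq c_{0}/N$. Let $\eta\doteq L^{-s}$. On $[0,\eta]$, the Taylor polynomial of degree $M$ of $F-\Phi$ is thus bounded by $C(L^{3-p}+N(N\eta)^{M+1})$. All norms on polynomials of degree at most $M$ are equivalent. After rescaling $[0,\eta]$ to $[0,1]$, we get, with $F_{1}\doteq0$,
\[
|F_{k}-\Phi_{k}|\leq C\eta^{-M}\big(L^{3-p}+N^{M+2}\eta^{M+1}\big)\leq CL^{-M-1}\ ,\qquad1\leq k\leq M\ .
\]
The last inequality holds by the choice of $s$ and $p$. Together with $|\Phi_{k}|\leq N\sigma^{-k}$ and (\ref{taylor}), this proves (ii).
\end{proof}

\subsection{Insertion of One Flux Quantum}

The last lemma says that the flow $W$ inserts a flux quantum correctly, even if the gap closes at intermediate fluxes. Statements of this kind are due to Hastings \cite{H04} and to Hastings and Michalakis \cite{HM}. We give a proof adapted to our setting.

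\begin{lemma}[Flux insertion]\label{lemma flux}\mbox{}\newline
For the twisted family of Section \ref{sec twist}, $|\langle W(\pm\theta)\Omega,U^{\pm1}\Omega\rangle|=1+O(L^{-\infty})$.
\end{lemma}

\begin{proof}
Fix $p\in\mathbb{N}$ and $x\in\Lambda$. With $Z\doteq\Lambda_{(2p+2)\rho}(x)$, let
\[
\hat{X}\doteq\sum_{y\in Z}(y_{1}-x_{1})q_{y}\ ,\qquad\hat{h}_{y}(\alpha)\doteq e^{i\alpha\hat{X}}h_{y}e^{-i\alpha\hat{X}}\in\U_{R}(y)\ ,\qquad\alpha\in[-\theta,\theta]\ .
\]
Then $\|\hat{h}_{y}(\alpha)\|\leq J$ and $\|\hat{h}_{y}'(\alpha)\|\leq C\rho$. The Hamiltonian $\sum_{y}\hat{h}_{y}(\alpha)$ is unitarily equivalent to $H$. It is therefore gapped for all $\alpha$, with ground state $e^{i\alpha\hat{X}}\Omega$.

Define $\hat{D}_{y}$ and $\hat{W}$ from this family, as $D_{y}$ and $W$ were defined from $H(\alpha)$. The proof of (\ref{quasi adiabatic}) applies. It shows that $\hat{W}(\alpha)\Omega$ equals $e^{i\alpha\hat{X}}\Omega$, up to a phase and an error $O(L^{-\infty})$.

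By charge conservation, $\hat{h}_{y}(\alpha)=h_{y}(\alpha)$ whenever $\Lambda_{R}(y)\subseteq Z$. So $\hat{D}_{y}=D_{y}$ for $y\in\Lambda_{2p\rho}(x)$. By Lemma \ref{lemma locality},
\[
\langle W(\alpha)\Omega,h_{x}(\alpha)W(\alpha)\Omega\rangle=\langle\hat{W}(\alpha)\Omega,\hat{h}_{x}(\alpha)\hat{W}(\alpha)\Omega\rangle+O(L^{1-p})=\omega(h_{x})+O(L^{1-p})\ .
\]
Sum over $x$ and take $\alpha=\pm\theta$. The energy of $W(\pm\theta)\Omega$ with respect to $H(\pm\theta)=U^{\pm1}HU^{\mp1}$ exceeds the ground state energy by $O(L^{4-p})$. This Hamiltonian has a gap of at least $2\gamma$ and ground state $U^{\pm1}\Omega$. Hence
\[
1-|\langle W(\pm\theta)\Omega,U^{\pm1}\Omega\rangle|^{2}=O(L^{4-p})\ .
\]
Since $W$ does not depend on $p$, the lemma follows.
\end{proof}

\section{Appendix: The Cubic Correction in a Dimer Crystal}\label{sec dimers}

We check by an elementary computation that the cubic term of (\ref{main formula}) cannot be dropped for $d=3$. Let $L$ be even. Take one fermion mode $a_{x}$ per site and $q_{x}\doteq a_{x}^{\ast}a_{x}$. Fix $t\in(0,1)$ and let $e_{1}$ be the first unit vector. For $x_{1}$ even, set
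\[
b_{x}\doteq\sqrt{1-t}\,a_{x}+\sqrt{t}\,a_{x+e_{1}}\ ,\qquad\tilde{b}_{x}\doteq\sqrt{t}\,a_{x}-\sqrt{1-t}\,a_{x+e_{1}}\ ,\qquad h_{x}\doteq b_{x}b_{x}^{\ast}+\tilde{b}_{x}^{\ast}\tilde{b}_{x}\ .
\]
For $x_{1}$ odd, set $h_{x}\doteq0$. The ground state has one particle in each mode $b_{x}$, and the gap is $1$.

Let $\mathcal{N}$ be the number of particles on the sites with odd first coordinate. Then $H(\alpha)=e^{i\alpha\mathcal{N}}He^{-i\alpha\mathcal{N}}$. So every $\alpha$ is regular, with $\gamma=1/2$, and $\Omega_{\alpha}=e^{i\alpha(\mathcal{N}-tN/2)}\Omega$. In the state $\Omega$, the observable $\mathcal{N}$ is binomially distributed. Therefore
\[
z\,e^{-2\pi i\mathcal{P}}=\langle\Omega,\Omega_{\theta}\rangle=\big((1-t)e^{-i\theta t}+te^{i\theta(1-t)}\big)^{N/2}\ ,
\]
and
\[
g=\frac{t(1-t)}{2}\ ,\qquad\kappa=\frac{t(1-t)(1-2t)}{2}\ .
\]
For $d=3$ and $t=1/4$, the difference $\arg z-2\pi\mathcal{P}$ converges to $-\pi^{3}/16$ modulo $2\pi$. This limit is not zero.

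\end{document}
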